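# Suppressing the continuum background to $J/\psi\to2\gamma+hadrons$ at BESIII with $G$ parity and a double radiation zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best published signal-to-background ratio for $J/\psi\to2\gamma+hadrons$ at BESIII is $R=1.24$, with 4882 signal events. We improve it within the same leading-order parton calculation. Selecting non-strange hadronic systems of odd $G$ parity gives $R\ge3.5$ with at least 2349 signal events under the same cuts, and $R\ge2.15$ with at least $7.5\times10^4$ under looser cuts. An exact sum rule gives a $G$-weighted event count whose ratio is at least 18.8 for any flavor- and charge-blind cuts. The background also has a two-photon radiation zero that requires no jet-charge measurement. A purely kinematic selection built on it gives $R\approx7.8$ with about 5900 events. The first results are bounds that hold for hard photons; the last is a leading-power estimate.

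**Keywords:** rare decay of $J/\psi$, $G$ parity, radiation zero, BESIII

## I. Introduction

The $10^{10}$ $J/\psi$ events recorded by BESIII [1] bring the inclusive decay $J/\psi\to2\gamma+hadrons$ within reach. Doubly radiative decays have been seen in exclusive channels where a resonance emits the second photon [2]. The continuum background to those channels was computed in Ref. [3].

Zhang and Wang [4] calculated the inclusive signal, $J/\psi\to\gamma\gamma ggg$ and $\gamma\gamma q\bar q$, at leading order in non-relativistic QCD [5]. They compared it with the continuum process $e^+e^-\to\gamma\gamma q\bar q$ and tuned four cuts in turn to maximize the ratio $R$ of signal to background. They reached $R=1.24$, and we know of no later improvement.

Two older ideas allow one to go further. The first is $G$ parity. Odd pion multiplicities are enhanced on the $J/\psi$ relative to the continuum [6], and a single electromagnetic current produces isovector and isoscalar states in the familiar ratio $3:1$. With two radiated photons, one, two or three currents act on the quarks, so both $C$ parities occur and the argument must be redone.

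The second is the planar radiation zero of $e^+e^-\to q\bar q\gamma$ found by Heyssler and Stirling [7]. That zero disappears if quark and antiquark jets are not distinguished. Zeros with several parallel photons are also known [8]. The zero used here has two separated photons and survives the sum over jet charges.

In this work we decompose signal and background by $G$ parity and bound each part using the event numbers of Ref. [4]. We then use the known helicity amplitudes [9] to find where the background is smallest. As in Ref. [4], we count parton-level events before detection efficiencies and neglect resonance–continuum interference. No simulation is used.

## II. The signal

Ref. [4] reports event numbers for two sets of cuts:

- **Basic cuts:** $E_\gamma>0.05$ GeV, $|\cos\theta|<0.93$ for the polar angle of every final particle, photon–parton cosines below 0.95, and hadronic mass above the two-pion threshold (two-kaon for $s$ quarks).
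- **Best cuts:** $E_\gamma>0.30$ GeV, $|\cos\theta|<0.70$, photon–parton cosines below 0.85, and hadronic mass above 1 GeV.

We take these numbers, listed in Table I, as input.

**TABLE I.** Signal ($N$) and background ($B$) events from Ref. [4]. The subscript $g$ denotes $\gamma\gamma ggg$, and $u,d,s$ denote $\gamma\gamma q\bar q$.

| Cuts | $N_g$ | $N_u$ | $N_d$ | $N_s$ | $B_u$ | $B_d$ | $B_s$ | $R$ |
|---|---|---|---|---|---|---|---|---|
| basic | 10180 | 170279 | 2695 | 2465 | 157382 | 25917 | 17824 | 0.92 |
| best | 928 | 3812 | 71 | 71 | 2974 | 485 | 485 | 1.24 |

Light quarks are massless. We regard an amplitude $A$ as a vector, with $\|A\|^2$ the number of events it gives after summing over spins and colors and integrating over the selected phase space. All cuts are symmetric under $q\leftrightarrow\bar q$ and equal for $u$ and $d$. Formulas involving $s$ quarks assume the same cuts for them too, as holds for the best cuts.

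For a quark of charge $Q$, the twelve signal diagrams give

$$S_q=\sqrt\kappa\,\Big(Q^3F+\tfrac49\,Q\,D\Big).\tag{1}$$

Both photons leave the light-quark line in $F$ and the charm line in $D$. Neither amplitude depends on flavor.

The $J/\psi$ and the continuum virtual photon have the same transverse polarization, so $F$ also appears in the background. We normalize it as it appears there. Then $\kappa$ is the ratio of resonant to continuum lepton pairs:

$$\kappa=\frac{N_{J/\psi}\,\mathcal B_{ee}}{\mathcal L\;4\pi\alpha^2/(3s)}=18.82.\tag{2}$$

Here $N_{J/\psi}=1.0087\times10^{10}$, $\mathcal B_{ee}=5.971\%$, $\mathcal L=3083\ \mathrm{pb}^{-1}$, $\sqrt s=3.097$ GeV and $\alpha=1/128$, as in Ref. [4].

Since $Q_u+2Q_d=0$, the amplitude $D$ cancels in $S_u+2S_d=\frac29\sqrt\kappa F$. Define

$$T\equiv\|S_u+2S_d\|^2=\tfrac4{81}\kappa\|F\|^2.\tag{3}$$

The triangle inequality gives

$$T_{\min}\equiv\big(\sqrt{N_u}-2\sqrt{N_d}\big)^2\le T\le\big(\sqrt{N_u}+2\sqrt{N_d}\big)^2\equiv T_{\max}.\tag{4}$$

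A neutral hadronic system has $G=C$ if it is isoscalar and $G=-C$ if it is isovector. Hadronization conserves $G$ in the isospin limit. In the signal the hadronic system always has $C=-1$. Its $G$-odd components are therefore $ggg$, the isoscalar $(S_u+S_d)/\sqrt2$, and $S_s$.

We call the $G$-odd events without a primary $s\bar s$ pair the **$\pi$ class**. At this order it contains every final state made of an odd number of pions only. Eliminating $\mathrm{Re}\langle S_u,S_d\rangle$ with Eq. (3), its signal is

$$N_\pi=N_g+\tfrac12\|S_u+S_d\|^2=N_g+\tfrac14(N_u-2N_d+T).\tag{5}$$

Adding $N_s=N_d$ gives the full $G$-odd signal,

$$N_-=N_g+\tfrac14(N_u+N_d+N_s+T).\tag{6}$$

## III. The main background

The twenty continuum diagrams fall into three gauge-invariant sets:

$$A_q=Q\,I+Q^2M+Q^3F.\tag{7}$$

Both photons leave the electron line in $I$, and one leaves each line in $M$.

A state created by $n$ electromagnetic currents has $C=(-1)^n$. Hence $I$ and $F$ are $C$-odd, while $M$ is $C$-even and orthogonal to both. This gives

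$$B_q=Q^2\|I+Q^2F\|^2+Q^4\|M\|^2.\tag{8}$$

With $\sum Q^2=\frac23$, $\sum Q^4=\frac29$ and $\sum Q^6=\frac{22}{243}$, the total is

$$B=\tfrac23\|I+\tfrac13F\|^2+\tfrac29\|M\|^2+\tfrac4{243}\|F\|^2.\tag{9}$$

The $\pi$ class receives the $C$-odd isoscalar amplitude $(\frac13I+\frac7{27}F)/\sqrt2$ and the $C$-even isovector amplitude $\frac13M/\sqrt2$. The full $G$-odd class also receives the $C$-odd part of $s\bar s$. Thus

$$B_\pi=\tfrac1{18}\Big(\|I+\tfrac79F\|^2+\|M\|^2\Big),\qquad B_-=B_\pi+\tfrac19\|I+\tfrac19F\|^2.\tag{10}$$

In $4B_--B$, the terms in $\|I\|^2$, $\|M\|^2$ and $\mathrm{Re}\langle I,F\rangle$ all cancel, leaving $\frac4{81}\|F\|^2$. We obtain the sum rule

$$B_-=\tfrac14(B+\tau),\qquad \tau\equiv T/\kappa.\tag{11}$$

Exactly one quarter of every term involving initial-state radiation is $G$-odd.

To bound $B_\pi$, note that Eq. (8) implies

$$\|I\|^2=a_0+\tau,\qquad a_0\equiv12B_d-\tfrac34B_u.$$

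Equations (8) and (10) also give

$$B_\pi=\tfrac13B_u-\tfrac56B_d+\tfrac19\tau-\tfrac2{81}\mathrm{Re}\langle I,F\rangle .$$

Since $\|F\|=\frac92\sqrt\tau$, the Cauchy–Schwarz inequality yields

$$B_\pi\le\tfrac13B_u-\tfrac56B_d+\tfrac19\Big[\tau+\sqrt{\tau(a_0+\tau)}\Big].\tag{12}$$

The angular dependence requires the helicity amplitudes [9]. Take all momenta outgoing, with quarks $1^-,2^+$, leptons $3^-,4^+$ and photons $5,6$. We use $\langle ij\rangle[ji]=s_{ij}$, omit a factor $\sqrt2e$ per photon, and normalize the amplitude without photons to $\langle13\rangle[42]/s_{34}$. For $5^+6^+$,

$$(F,M,I)=-\frac{\langle13\rangle^2\langle12\rangle}{\langle34\rangle\langle15\rangle\langle25\rangle\langle16\rangle\langle26\rangle}\,(1,\;z_5+z_6,\;z_5z_6),\qquad z_k=-\frac{\langle34\rangle\langle1k\rangle\langle2k\rangle}{\langle12\rangle\langle3k\rangle\langle4k\rangle}.\tag{13}$$

For $5^+6^-$, with $X=\langle1|2+5|4]$ and $Y=\langle3|4+5|2]$,

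$$\begin{aligned}
F&=\frac1{s_{34}}\left[\frac{XY}{\langle15\rangle\langle25\rangle[16][26]}+\frac{\langle16\rangle\langle3|1+6|5][42]}{[61]\langle15\rangle s_{156}}+\frac{\langle13\rangle\langle6|2+5|4][52]}{[62]\langle25\rangle s_{256}}\right],\\
M&=\frac{X^2}{\langle15\rangle\langle25\rangle[36][46]\,s_{125}}+\frac{Y^2}{\langle35\rangle\langle45\rangle[16][26]\,s_{126}},\\
I&=F\big|_{(1,2)\leftrightarrow(3,4)} .
\end{aligned}\tag{14}$$

The other helicities follow from parity and from the exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$, each exchange accompanied by $M\to-M$.

When either photon is soft, Eq. (14) reduces to $(F,M,I)\propto(1,\,z_5+z_6^*,\,z_5z_6^*)$. In the soft limit, Eq. (10) therefore vanishes for all helicities at

$$z_5=-z_6=\pm\sqrt7/3.\tag{15}$$

This is a double radiation zero. Exchanging quark and antiquark sends $z_k\to-z_k$ and preserves Eq. (15), so jet charges are not needed. The signal does not vanish there.

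## IV. The optimization of selection criteria

**1. Selecting odd $G$ parity.** Write $T=T_{\min}+\delta$ with $\delta\ge0$. The right side of Eq. (12) is concave in $T$, so it lies below its tangent at $T_{\min}$. The slope of that tangent is

$$\frac1{9\kappa}\left[1+\frac{a_0+2\tau}{2\sqrt{\tau(a_0+\tau)}}\right]_{T_{\min}}.$$

It equals 0.0248 for the basic cuts and 0.0238 for the best cuts, both below $1/40$. Equations (5) and (12) then give Table II. In each row the ratio is smallest at $\delta=0$.

**TABLE II.** The $\pi$ class.

| Cuts | $T_{\min}$ | $a_0$ | $N_\pi$ | $B_\pi$ at most | $R$ at least |
|---|---|---|---|---|---|
| basic | 95371 | 192967.5 | $75245+\delta/4$ | $34947+\delta/40$ | **2.15** |
| best | 2015 | 3589.5 | $2349+\delta/4$ | $669+\delta/40$ | **3.51** |

Under the best cuts, $R$ rises by a factor of at least 2.8 while at least 48% of the signal is kept. The quantity $N/\sqrt B$ rises from 78 to at least 90. Under the basic cuts, both the ratio and the yield exceed the optimized values of Ref. [4], the yield by a factor of 15.

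If primary $s\bar s$ events are kept, Eqs. (6) and (11) give $N_-\ge2420$ and $N_-/B_-\ge2.38$ under the best cuts. None of these bounds uses a soft or collinear approximation.

**2. Weighting by $G$ parity.** Give weight $+3$ to $G$-odd events and $-1$ to $G$-even events. By Eqs. (6) and (11), the weighted signal and background are

$$N_w=3N_g+T,\qquad B_w=T/\kappa .$$

Initial-state radiation has cancelled completely, and

$$R_w\equiv\frac{N_w}{B_w}=\kappa\Big(1+\frac{3N_g}{T}\Big)\ge18.8.\tag{16}$$

This holds for any flavor- and charge-blind cuts, and hence in every bin of such a distribution.

For the best cuts, $2015\le T\le6177$, so

$$N_w\ge4799,\qquad R_w\ge27.\tag{17}$$

Because the count is signed, the cancelled events still contribute to its variance. The variance is $9n_-+n_+$, where $n_\mp$ are the total numbers of $G$-odd and $G$-even events. The resulting statistical error is at most 4% of $N_w$.

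**3. The radiation zero for hard photons.** We now check that the suppression in Eq. (15) survives inside the best cuts. Place the quarks back to back, perpendicular to the beam. Place the photons in the quark–beam plane at angles $\pm\vartheta$ from parton 1, each with a fraction $x$ of the beam energy. With $c=\cos\vartheta$ and $\sigma=\sin\vartheta$, the quark energy fractions are $x_{1,2}=1-x\mp xc$.

Set $s=1$ and $p_i=e_i\lambda_i\lambda_i^{T}$, where $e_i=(x_1,x_2,-1,-1,x,x)$ and

$$\lambda_1=(1,0),\quad\lambda_2=(0,1),\quad\lambda_{3,4}=\tfrac1{\sqrt2}(1,\pm1),\quad\lambda_{5,6}=\big(\cos\tfrac\vartheta2,\pm\sin\tfrac\vartheta2\big).$$

Then $\langle ij\rangle=\det(\lambda_i,\lambda_j)$, $[ij]=-e_ie_j\langle ij\rangle$, and $z_5=-z_6=\tan\vartheta$ for every $x$. With $h=1-\frac x2(1-\sigma)$,

$$X=-\tfrac1{\sqrt2}\big(h+\tfrac{xc}2\big),\qquad Y=-\tfrac{x_2}{\sqrt2}\big(h-\tfrac{xc}2\big).$$

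Writing $P=h^2-x^2c^2/4$, Eq. (14) becomes

$$F=-\frac{2P-x(1+x\sigma)(1-x\sigma^2)}{x_1x^2\sigma^2},\quad I=\frac{2P}{x_1x^2c^2}-\frac{1+x\sigma}{x_1x(1-x\sigma^2)},\quad M=-\frac{2(1+\sigma)}{x_1\sigma(1-x)}.$$

Restoring the standard spinor normalization multiplies these by $\sqrt{x_1/x_2}$, and Eq. (13) by $\sqrt{x_1/x_2}/x^2$. After removing the common factor $-2/(\sqrt{x_1x_2}\,x^2\sigma^2)$, equal photon helicities give

$$F=x_1,\qquad I=-F\tan^2\vartheta,\qquad M=0,\tag{18}$$

and opposite helicities give

$$\begin{aligned}F&=1-\tfrac32x+x^2\sigma^2+x\sigma\big(1-x+\tfrac12x^2\sigma^2\big),\\ I&=-\tan^2\vartheta\left[F+\frac{x\sigma^2x_1x_2(1+x\sigma)}{2(1-x\sigma^2)}\right],\qquad M=\frac{x^2\sigma(1+\sigma)}{1-x}.\end{aligned}\tag{19}$$

The sixteen helicity configurations consist of Eq. (18) with $\pm c$ and Eq. (19) with $\pm\sigma$, each occurring four times. Below, $\sum$ runs over these four cases.

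It remains to bound the charm-line amplitude $D$. The charm quarks are at rest, with mass $m=\frac12$ and $u^\dagger u=v^\dagger v=2m$. Use linear photon polarizations in Coulomb gauge.

- One emission from an external charm leg replaces $u$ by $\not k\not\epsilon\,u/(2mk^0)$. This multiplies its norm by $1/(\sqrt2m)$.
- A second emission from the same leg brings a propagator with numerator of norm at most $2m$ and denominator of modulus $4m^2x(1-x\sigma^2)$.
- The light-quark current $J$ is spatial and circularly polarized about the quark axis. Hence $\not J$ has norm $\sqrt2|\mathbf J|$, while $|\bar v\not Ju|=\sqrt2m|\mathbf J|$ for a transverse $J/\psi$.
- The current times the virtual-photon propagator scales as $1/\sqrt{x_1x_2}$.

Four diagrams have both photons on one leg, and two have one on each. Relative to the amplitude without photons, their sum is at most

$$\frac8{\sqrt{x_1x_2}}\left[\frac{\sqrt2}{x(1-x\sigma^2)}+1\right].$$

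The corresponding ratio for light-quark radiation is $8F/(\sqrt{x_1x_2}\,x^2\sigma^2)$. In the units of Eqs. (18) and (19), therefore,

$$\Big(\sum|D|^2\Big)^{1/2}\le d\equiv2x\sigma^2\Big[\frac{\sqrt2}{1-x\sigma^2}+x\Big].\tag{20}$$

Take $x=\frac15$, so that $E_\gamma=0.31$ GeV and the hadronic mass is 2.4 GeV. Both points in Table III lie strictly inside the best cuts.

**TABLE III.** Two hard-photon configurations.

| $\tan^2\vartheta$ | $c$ | $\sigma$ | $\rho$ | $\sum F^2$ | $\sum(I+\rho F)^2$ | $\sum M^2$ | $d$ |
|---|---|---|---|---|---|---|---|
| 7/9 | 0.750 | 0.661 | 7/9 | 2.3775 | 0.001079 | 0.003145 | 0.3063 |
| 4/9 | 0.832 | 0.555 | 1/3 | 2.3661 | 0.032237 | 0.002012 | 0.2101 |

Let $f=(\sum F^2)^{1/2}$. At the first point, Eqs. (1) and (10) give for the $\pi$ class

$$R\ge\kappa\,\frac{(\frac79f-\frac49d)^2}{\sum(I+\frac79F)^2+\sum M^2}>5000.\tag{21}$$

At the second point, Eqs. (1) and (9) give for all hadrons, with no $G$ selection,

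$$R\ge\kappa\,\frac{\Big(\sqrt{\frac{22}{243}}\,f-\frac49\sqrt{\frac23}\,d\Big)^2}{\frac23\sum(I+\frac13F)^2+\frac29\sum M^2+\frac4{243}f^2}>46.\tag{22}$$

By continuity, both bounds hold in neighborhoods of these points. The largest leading-order ratio inside the best cuts is thus far above 1.24. Very small neighborhoods contain too few events to be useful, so we next construct a broad selection.

**4. A kinematic selection with a large yield.** This step is approximate. Let $\Theta$ be the polar angle of the jet axis. For each photon, let $\vartheta$ be its angle to the nearest parton and $\eta=\pm\,\mathrm{artanh}\cos\vartheta$ its rapidity along the axis. Let $\phi$ be its azimuth about the axis, measured from the plane containing the beam. At leading power, the signal is

$$dN=3N_{J/\psi}\mathcal B_{ee}\sum_qQ^6\;\tfrac38(1+\cos^2\Theta)\,d\cos\Theta\;\frac12\prod_{k=5,6}\frac{\alpha}{\pi^2}\,\frac{1+(1-x_k)^2}{2x_k}\,dx_k\,d\eta_k\,d\phi_k .\tag{23}$$

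Up to a sign and a complex conjugation common to both photons,

$$1/z=\sin\Theta\,\sinh(\eta+i\phi)-\cos\Theta .$$

The neglected terms are of relative order $x_k\sin^2\vartheta_k$ and $\min(x_5,x_6)$.

As a check, integrate Eq. (23) over $E_\gamma>0.05$ GeV and $\cos\vartheta<0.95$, with no polar-angle cut. The resulting branching ratio is $1.98\times10^{-5}$, within 5% of the full value $2.08\times10^{-5}$ [4].

Averaging Eqs. (9) and (10) over equal and opposite photon helicities gives the local ratio

$$\frac\kappa R=1+\beta_1\big(|z_5|^2+|z_6|^2\big)+\beta_2\,\mathrm{Re}\,z_5\,\mathrm{Re}\,z_6+\beta_3|z_5z_6|^2.\tag{24}$$

Here $(\beta_1,\beta_2,\beta_3)=(27,108,81)/11$ for all hadrons and $(81,288,81)/49$ for the $\pi$ class. The ratio is large when both $|z_k|$ are moderate and their real parts have opposite signs. We therefore require

$$0.75<\cos\vartheta_k<0.95,\qquad|\cos\Theta|<0.45,\qquad0.05<E_\gamma<1.0\ \mathrm{GeV},\tag{25}$$

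with the softer photon below 0.30 GeV. At leading power this region lies inside the basic cuts. The side containing the zero is picked out by the **sign cut**

$$\varepsilon_5\varepsilon_6=-1,\qquad\varepsilon_k=\mathrm{sign}(\eta_k\cos\phi_k),\tag{26}$$

which keeps half of Eq. (23).

Let $\Delta=\mathrm{artanh}\,0.95-\mathrm{artanh}\,0.75=0.8588$. We have $|z|=\sin\vartheta/\sin\theta_\gamma$, where $\theta_\gamma$ is the photon polar angle. The azimuthal mean of $1/\sin^2\theta_\gamma$ is $\cos\vartheta/(\cos^2\vartheta-\cos^2\Theta)$. Hence

$$Z\equiv\langle|z|^2\rangle=\frac1{2\Delta}\ln\frac{0.95^2-\cos^2\Theta}{0.75^2-\cos^2\Theta}.$$

Both $Z$ and $Z^2$ are convex in $\cos^2\Theta$. The endpoint values of $Z$ are 0.2752 and 0.3871, and the mean of $(\cos\Theta/0.45)^2$ is 0.3502. The averages over $\Theta$ therefore satisfy $\overline Z\le0.3145$ and $\overline{Z^2}\le0.1018$.

Next, $\int\mathrm{Re}\,z\,d\phi$ is the change in the photon's azimuth about the beam. The selected cones do not enclose the beam, so $\langle\mathrm{Re}\,z\rangle=0$. Integrating over half cones gives

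$$K\equiv|\langle\varepsilon\,\mathrm{Re}\,z\rangle|=\frac2{\pi\Delta}\int d\eta\,\arctan\frac{\tan\vartheta}{\sin\Theta}\ge\frac2{\pi\Delta}\int d\eta\,\sin\vartheta=0.3003 .$$

With the sign cut, the average of Eq. (24) obeys

$$\kappa/R\le1+2\beta_1\overline Z+\beta_3\overline{Z^2}-\beta_2(0.3003)^2,\tag{27}$$

where the negative term $-\beta_3\langle\varepsilon|z|^2\rangle^2$ has been dropped. Without the sign cut, the last term of Eq. (27) is absent.

For the yield, the $\Theta$ integral is 0.3603 and the energy integral is $2.486^2-0.847^2=5.46$. Before the sign cut,

$$N=\tfrac{22}{81}N_{J/\psi}\mathcal B_{ee}\times0.3603\times\tfrac12\Big(\frac{4\alpha\Delta}{\pi}\Big)^2\times5.46=1.17\times10^4 .$$

The $\pi$ class holds $49/132$ of these events. Table IV collects the results. The $\gamma\gamma ggg$ signal is omitted and could only increase both columns.

**TABLE IV.** Leading-power estimates for the selection in Eq. (25).

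| Hadronic system | Sign cut | Signal events | $R$ |
|---|---|---|---|
| all | no | $1.2\times10^4$ | 5.7 |
| all | yes | $5.9\times10^3$ | 7.8 |
| $\pi$ class | no | $4.4\times10^3$ | 8.5 |
| $\pi$ class | yes | $2.2\times10^3$ | 11 |

Ref. [4] moved away from the basic cuts out of concern that QED resummation might be needed. Its size can be found in the soft approximation, where the number of photons in a fixed window is Poisson distributed to all orders [10]. For a $u\bar u$ pair and the basic cuts, the mean is

$$\mu\le\frac{4\alpha}\pi\,\frac49\,\mathrm{artanh}(0.95)\,\ln\frac{1.5485}{0.05}=0.028 .$$

If photons outside the window are not vetoed, resummation replaces $\mu^2/2$ by $e^{-\mu}\mu^2/2$. This lowers the signal by less than 3%.

## V. Summary and Discussion

Within the calculation that gave $R=1.24$, the $\pi$ class has $R\ge3.5$ under the same cuts. Under the basic cuts it has $R\ge2.15$ with fifteen times the previous optimized yield. The $G$-weighted count removes initial-state radiation exactly and has $R_w\ge27$ under the best cuts. Near the double radiation zero, kinematic cuts alone give $R>46$.

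These statements are exact at leading order, given isospin symmetry and the inputs of Ref. [4]. The numbers in Table IV are estimates whose power corrections we have not bounded.

Several limitations matter for a measurement:

- **Pion counting.** The $\pi$ class also contains states with $\eta$ mesons, secondary kaons or baryons. A pions-only analysis keeps fractions $f_S$ of its signal and $f_B$ of its background, which perturbation theory does not determine. Under the best cuts it has $R\ge3.5f_S/f_B$, which exceeds 1.24 whenever $f_S/f_B>0.36$.
- **Kaon channels.** For these states $G$ is not an event-by-event label. Using Eq. (16) requires an isospin analysis of those channels.
- **Hadronization and higher orders.** Gluon emission and smearing of the jet axis will partly fill the zero, so Eqs. (21) and (22) are not forecasts of measured ratios. Photons near 50 MeV also resolve hadrons rather than quarks. Results under the basic cuts, including Table IV, therefore depend more heavily on the parton model than those under the best cuts.
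- **Other backgrounds.** As in Ref. [4], photons from $\pi^0$, $\eta$ and other hadron decays are not included.

The odd-pion requirement is the simplest of these criteria to test. It needs no additional angular cut, and its continuum contribution can be measured with off-resonance data.
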